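\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Conjugacy classes in the cosets of a normal subgroup]{On the distribution of conjugacy classes between the cosets of an arbitrary normal subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20E45, 20D60, 19A22}

\begin{document}

\begin{abstract}
Let $H$ be a normal subgroup of a finite group $G$, and let $Q=G/H$. The centralizing subgroup of an element $g$ is the image of $C_G(g)$ in $Q$. Britnell and Wildon showed that if $Q$ is cyclic, then each of the cosets belonging to a subgroup $K$ of $Q$ contains the same number of conjugacy classes with centralizing subgroup $K$. We solve the corresponding problem for every finite group $Q$. We give an explicit list of linear equations between the numbers of classes with a given centralizing subgroup in a given coset, and we show that every polynomial identity valid for all extensions of $Q$ follows from them. As applications we prove the conjectures of Bouc and Th\'evenaz on $B$-groups, and a conjecture of Britnell and Wildon on commuting conjugacy classes.
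\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group with a normal subgroup $H$, and let $Q=G/H$. Each $H$-conjugacy class of elements of $G$ lies in one coset of $H$. The group $Q$ permutes these classes, and the stabilizer of a class is called its centralizing subgroup. Britnell and Wildon \cite{BW1} proved that when $Q$ is cyclic, the classes with centralizing subgroup $K$ are shared equally between the cosets that belong to $K$. They pointed out that this fails already for abelian $Q$, and proposed the non-cyclic case for further study.

Theorem~\ref{MT} determines which relations hold when $Q$ is arbitrary. Let $K$ be a subgroup of $Q$, and let $a$ and $b$ be cosets in the centre of $K$. Suppose that for each prime $p$, either the $p$-parts of $a$ and $b$ generate the same subgroup, or both $K/\gen a$ and $K/\gen b$ have cyclic Sylow $p$-subgroups. We show that $a$ and $b$ then contain equally many $K$-invariant classes. We also show that these equations, with those that come from conjugation in $Q$, account for all the polynomial identities that hold in every extension of $Q$. One consequence is that the theorem of Britnell and Wildon holds one prime at a time: the distribution is invariant under multiplication by a central $p$-element of $Q$ whenever the Sylow $p$-subgroups of $Q$ are cyclic, whatever the rest of $Q$ may be.

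The earlier equalities of this kind that we know of all have $K/\gen a$ cyclic. The basic one says that the number of $H$-classes in a coset $Hx$ is the number of $x$-invariant classes of $H$; see \cite[Lemma~2]{BW1}, or the proof of \cite[Lemma~2.1]{Keller}. For cyclic $Q$, the fact that all cosets contain equally many $Q$-invariant classes is attributed in \cite{BW2} to Isaacs. For abelian $Q$, T.~and V.~Dokchitser \cite{DD} describe the total number of conjugacy classes in a coset in terms of characters, without separating the classes by centralizing subgroup.

When $K/\gen a$ is cyclic, invariance under $K$ can be detected by counting commuting pairs. In general it cannot, and we use M\"obius inversion in the subgroup lattice instead. This leads to the numbers $m_{S,N}$ which Bouc introduced in his study of Burnside rings \cite{BoucBook}, and we need to know when they vanish. Our principal tool is Lemma~\ref{PL}, which says that if $m_{S,N}\ne0$ then every normal $p$-subgroup of $S/N$ is the image of a normal $p$-subgroup of $S$. In Section~\ref{reduction} we reduce the equations of Theorem~\ref{MT} to a statement about these numbers, and in Section~\ref{structure} we prove that statement. In Section~\ref{independence} we construct enough extensions to show that there are no other identities.

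Section~\ref{applications} contains two applications. Bouc \cite{BoucConj} conjectured that a finite group is nilpotent if its largest quotient $B$-group is nilpotent, and Th\'evenaz made the same conjecture for solvability. Partial results were obtained by Baumann \cite{Baumann}, by Bouc \cite{BoucConj}, and by Xu and Zhang \cite{XZ}. We prove both conjectures. We also prove the conjecture, made in \cite{BW2}, that for cyclic $Q$ the non-split classes in any two cosets can be matched so that matched classes contain commuting elements. We are not aware of earlier proofs of these three statements.

We use the classification of finite simple groups at one point, through the solvability of the outer automorphism group of a finite simple group (the Schreier conjecture). It is not needed when $Q$ is solvable, nor for the three conjectures. Our results concern identities only: we do not determine the inequalities or the congruences that the numbers of classes satisfy.

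All groups other than free groups are finite. We write $g_p$ for the $p$-part of an element $g$, and $\mu$ for the M\"obius function of a subgroup lattice. A \emph{supplement} to a normal subgroup $N$ of $S$ is a subgroup $X$ such that $XN=S$. A group is \emph{involved} in $S$ if it is isomorphic to a quotient of a subgroup of $S$.

\section{Statement of the main theorem and the principal lemma}

By an \emph{extension} of $Q$ we mean a finite group $G$ together with a surjective homomorphism $\pi:G\to Q$. We write $H$ for the kernel, and we identify $a\in Q$ with the coset $\pi^{-1}(a)$. The \emph{centralizing subgroup} of $g\in G$ is $\pi(C_G(g))$. It is the stabilizer in $Q$ of the class $g^H$, and its centre contains $\pi(g)$.

\begin{definition}
A \emph{pair} $(a,K)$ consists of a subgroup $K$ of $Q$ and an element $a\in Z(K)$. For an extension $G$ of $Q$, we define
\begin{enumerate}
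\item $n_G(a,K)$ to be the number of $H$-classes in the coset $a$ whose centralizing subgroup is $K$;
\item $f_G(a,K)$ to be the number of $K$-invariant $H$-classes in the coset $a$.
\end{enumerate}
\end{definition}

These two families of numbers determine each other, since
\begin{equation}\label{nf}
\begin{aligned}
f_G(a,K)&=\sum_{K\le L\le C_Q(a)}n_G(a,L),\\
n_G(a,K)&=\sum_{K\le L\le C_Q(a)}\mu(K,L)f_G(a,L).
\end{aligned}
\end{equation}
Nothing is lost by counting $H$-classes in place of $G$-classes. The $n_G(a,K)$ classes above fuse in $G$ in sets of size $|\Nm_Q(K)\cap C_Q(a):K|$, which is $|Q:K|$ when $Q$ is abelian.

\begin{definition}
For $a,b\in Z(K)$, we write $a\sim_K b$ if for every prime $p$ at least one of the following holds:
\begin{enumerate}
\item $\gen{a_p}=\gen{b_p}$;
\item both $K/\gen a$ and $K/\gen b$ have cyclic (possibly trivial) Sylow $p$-subgroups.
\end{enumerate}
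Pairs $(a,K)$ and $(b,L)$ are \emph{equivalent} if there is an element $g\in Q$ such that $K^g=L$ and $a^g\sim_L b$.
\end{definition}

The Sylow $p$-subgroups of $K/\gen a$ depend, up to isomorphism, only on $\gen{a_p}$. So both of these are equivalence relations.

\begin{theorem}\label{MT}
Let $Q$ be any finite group.
\begin{enumerate}
\item If $(a,K)$ and $(b,L)$ are equivalent pairs, then $f_G(a,K)=f_G(b,L)$ for every extension $G$ of $Q$.
\item If no two of the pairs $(a_1,K_1),\dots,(a_r,K_r)$ are equivalent, then no non-zero complex polynomial in $r$ variables vanishes at the point
\[
\bigl(f_G(a_1,K_1),\dots,f_G(a_r,K_r)\bigr)
\]
for every extension $G$ of $Q$.
\end{enumerate}
\end{theorem}

For example, if $Q=C_p\times C_p$ then there are $p+4$ equivalence classes of pairs: one for each proper subgroup $K$, and two for $K=Q$, according as $a$ is trivial or not. By \eqref{nf}, the theorem also gives all the polynomial identities between the numbers $n_G(a,K)$. We record two consequences in that form.

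\begin{corollary}\label{central}
Let $z\in Z(Q)$. The following are equivalent.
\begin{enumerate}
\item $Q$ has cyclic Sylow $p$-subgroups for every prime $p$ that divides the order of $z$.
\item $n_G(az,K)=n_G(a,K)$ for every extension $G$ and every pair $(a,K)$ with $z\in K$.
\end{enumerate}
\end{corollary}

\begin{proof}
If (i) holds, then $C_Q(az)=C_Q(a)$, and $az\sim_L a$ for each subgroup $L$ in \eqref{nf}. This gives (ii). If (ii) holds, then $f_G(z,Q)=f_G(1,Q)$ for all $G$. Hence $z\sim_Q1$, which is (i).
\end{proof}

When $Q$ is cyclic every element $z$ satisfies (i), and we recover the main theorem of \cite{BW1}. For abelian $Q$ we can say exactly when two cosets must agree.

\begin{corollary}\label{abelian}
Let $Q$ be abelian, let $a,b\in K\le Q$, and let $K^*/K$ be the subgroup of $Q/K$ generated by the elements of prime order. Then $n_G(a,K)=n_G(b,K)$ for every extension $G$ if and only if $a\sim_{K^*}b$. In particular, the classes with centralizing subgroup $K$ are equally distributed between the cosets in $K$, for every $G$, if and only if $Q$ has a cyclic Sylow $p$-subgroup for each prime $p$ dividing $|K|$.
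\end{corollary}

\begin{proof}
For $L\ge K$, we have $\mu(K,L)\neq0$ if and only if $L\le K^*$. If $a\sim_{K^*}b$ then $a\sim_L b$ for all such $L$, and the equality follows from \eqref{nf}. Otherwise the terms with $L=K^*$ do not cancel in the expression for $n_G(a,K)-n_G(b,K)$, and Theorem~\ref{MT}(ii) applies. For the last statement, note that $K^*$ contains every element of prime order in $Q$. So its Sylow $p$-subgroup is cyclic if and only if that of $Q$ is.
\end{proof}

We now introduce the main tool of the proof. For a normal subgroup $N$ of a group $S$, Bouc defines
\[
m_{S,N}=\frac1{|S|}\sum_{XN=S}|X|\,\mu(X,S).
\]
We shall use three known facts \cite[Propositions 5.3.1, 5.6.1 and 5.6.4]{BoucBook}.
\begin{itemize}
\item[(M1)] If $N_0\le N$ are normal in $S$, then $m_{S,N}=m_{S,N_0}\,m_{S/N_0,N/N_0}$.
\item[(M2)] If $S$ is not cyclic, then $m_{S,S}=0$.
\item[(M3)] If $N$ is an abelian minimal normal subgroup with exactly $\kappa$ complements in $S$, then $m_{S,N}=1-\kappa/|N|$.
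\end{itemize}
The cancellation in the next proof is in the spirit of arguments used for $p$-subgroup complexes, such as that of Symonds \cite{Symonds}.

\begin{lemma}\label{PL}
If $m_{S,N}\neq0$, then $O_p(S)N/N=O_p(S/N)$ for every prime $p$.
\end{lemma}

\begin{proof}
Let $M/N=O_p(S/N)$. If $X$ is a supplement to $N$, then each Sylow $p$-subgroup $D$ of $X\cap M$ satisfies $DN=M$, and there are $|X:\Nm_X(D)|$ of them. So $|X|=\sum_D|\Nm_X(D)|$, and hence
\begin{equation}\label{sylow}
|S|\,m_{S,N}=\sum_D\ \sum_{X\in\mathcal X_D}|\Nm_X(D)|\,\mu(X,S).
\end{equation}
Here $D$ runs over the $p$-subgroups of $M$ with $DN=M$, and $\mathcal X_D$ is the set of supplements $X$ for which $D$ is a Sylow $p$-subgroup of $X\cap M$.

Fix $D$ and put $A=\Nm_S(D)$. Let $X$ be any subgroup of $S$, and let $Y=X\cap A$. We claim that $X\in\mathcal X_D$ if and only if $Y\in\mathcal X_D$. A $p$-subgroup is a Sylow subgroup if and only if it is a Sylow subgroup of its normalizer. So $D$ is a Sylow subgroup of $X\cap M$ if and only if it is a Sylow subgroup of $Y\cap M$. When this is so, the Frattini argument gives $X=Y(X\cap M)\le YDN=YN$, and so $XN=YN$. This proves the claim.

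The inner sum in \eqref{sylow} is therefore
\[
\sum_{Y\in\mathcal X_D,\ Y\le A}|Y|\sum_{X:\ X\cap A=Y}\mu(X,S).
\]
If $A\neq S$, then $\sum_{X\cap A=Y}\mu(X,S)=0$ for every $Y\le A$. This is Weisner's identity \cite{Weisner}; it follows by downward induction on $Y$ from $\sum_{X\ge Y}\mu(X,S)=0$. Since $m_{S,N}\ne0$, some $D$ must be normal in $S$. Thus $M\le O_p(S)N$, and the reverse inclusion is clear.
\end{proof}

\section{Reduction to a problem about supplements}\label{reduction}

We begin the proof of Theorem~\ref{MT}(i). Clearly $f_G(a^g,K^g)=f_G(a,K)$, so we need only compare $f_G(a,K)$ and $f_G(b,K)$ when $a\sim_Kb$. These numbers do not change when $G$ is replaced by $\pi^{-1}(K)$. In this section we therefore assume that $K=Q$, and write $f(a)$ for $f_G(a,Q)$.

We may pass from $a$ to $b$ by changing one $p$-part at a time. If $\gen{a_p}=\gen{b_p}$, then the step at $p$ replaces a coset by its $k$th power, for some $k$ coprime with $|G|$. The map $g\mapsto g^k$ is a permutation of $G$ that commutes with conjugation, so such a step does not change $f$; compare \cite[Lemma~3]{BW1}. Interchanging $a$ and $b$ if necessary, we are left with the following case.
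\begin{itemize}
\item[$(*)$] The element $a^{-1}b$ is a $p$-element, $b_p\notin\gen a$, and both $Q/\gen a$ and $Q/\gen b$ have cyclic Sylow $p$-subgroups.
\end{itemize}

\begin{definition}
A group is \emph{$p$-thin} if it has a normal $p$-complement and its Sylow $p$-subgroups are cyclic.
\end{definition}

In case $(*)$, both $Q/\gen a$ and $Q/\gen b$ are $p$-thin. Indeed, a Sylow $p$-subgroup of $Q/\gen a$ contains the image of $b_p$, which is central and non-trivial. A $p'$-automorphism of a cyclic $p$-group that fixes a non-identity element is trivial. So $Q/\gen a$ has a normal $p$-complement, by Burnside's transfer theorem. The same is then true of its central extension $Q$, and hence of $Q/\gen b$.

We next express $f(a)$ as a sum over the supplements to $H$. For such a supplement $S$, and for $a\in Z(Q)$, define
\begin{equation}\label{w}
w(S,a)=\sum_{X\le S,\ XH=G}\frac{|X|}{|S|}\,\mu(X,S)\,\bigl|X\cap Z(S)\cap\pi^{-1}(a)\bigr|.
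\end{equation}

\begin{proposition}\label{formula}
We have
\[
f(a)=\frac1{|H|}\sum_{SH=G}|S\cap H|\,w(S,a).
\]
Moreover
\[
w(S,a)=\sum_{x\in Z(S)\cap\pi^{-1}(a)}m_{S/\gen x,\,N_x},
\]
where $N_x$ is the kernel of the surjection $S/\gen x\to Q/\gen a$ induced by $\pi$.
\end{proposition}

\begin{proof}
The class $x^H$ has $|H|/|C_H(x)|$ elements. So $|H|f(a)$ is the sum of $|C_H(x)|$ over those $x\in\pi^{-1}(a)$ for which $C_G(x)$ is a supplement to $H$. For any $x\in G$, consider
\[
\sum_{x\in S\le C_G(x)}\ \sum_{x\in X\le S}\mu(X,S)\,|X\cap H|,
\]
where $S$ and $X$ run over supplements to $H$. Summing first over $S$ shows that this equals $|C_H(x)|$ if $C_G(x)$ is a supplement. Otherwise the sum is empty. The condition $x\in S\le C_G(x)$ says that $x\in Z(S)$, and we have $|X\cap H|=|S\cap H|\,|X|/|S|$. Summing over $x\in\pi^{-1}(a)$ gives the first formula.

For the second, fix $x\in Z(S)\cap\pi^{-1}(a)$. A subgroup $X$ of $S$ containing $x$ satisfies $XH=G$ if and only if $X/\gen x$ is a supplement to $N_x$. So the contribution of $x$ to \eqref{w} is $m_{S/\gen x,N_x}$.
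\end{proof}

The following lemma, which we prove in the next section, restricts the supplements that can contribute.

\begin{lemma}\label{thin}
Suppose that $m_{S,N}\neq0$ and that $S/N$ is $p$-thin. Then $S$ is $p$-thin, and every $p$-element of $S$ whose image lies in $O_p(S/N)$ belongs to $O_p(S)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{MT}(i), assuming Lemma~\ref{thin}]
We may assume $(*)$. By Proposition~\ref{formula}, it is enough to show that $w(S,a)=w(S,b)$ for each supplement $S$ to $H$. This is obvious if both are zero, so suppose that $w(S,c)\neq0$, where $c$ is $a$ or $b$.

We claim that every $p$-element $y\in S$ with $\pi(y)\in Z(Q)$ is central in $S$. There is an element $x\in Z(S)\cap\pi^{-1}(c)$ such that $m_{S/\gen x,N_x}\neq0$. Since $Q/\gen c$ is $p$-thin, Lemma~\ref{thin} shows that $S/\gen x$ is $p$-thin, and that the image of $y$ lies in $O_p(S/\gen x)$. As $x$ is central, it follows that $S$ has a normal $p$-complement and abelian Sylow $p$-subgroups. It also follows that the preimage of $O_p(S/\gen x)$ in $S$ is nilpotent, and so $y\in O_p(S)$. But $O_p(S)$ centralizes both the normal $p$-complement and a Sylow $p$-subgroup. This proves the claim.

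Now let $X\le S$ be a supplement to $H$. Then $X$ contains a $p$-element $y$ with $\pi(y)=a^{-1}b$, and $y\in Z(S)$ by the claim. Multiplication by $y$ is a bijection
\[
X\cap Z(S)\cap\pi^{-1}(a)\longrightarrow X\cap Z(S)\cap\pi^{-1}(b).
\]
So the sums \eqref{w} for $a$ and for $b$ agree term by term.
\end{proof}

\section{Proof of the structure lemma}\label{structure}

To prove Lemma~\ref{thin} we need some control over the non-abelian composition factors of $N$.

\begin{proposition}\label{factors}
If $m_{S,N}\ne0$, then every non-abelian composition factor of $N$ is involved in $S/N$.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{thin}, assuming Proposition~\ref{factors}]
A non-abelian simple group involved in a group with a normal $p$-complement is a $p'$-group. So every chief factor of $S$ inside $N$ is a $p'$-group or an abelian $p$-group. By (M1) we may deal with these factors one at a time, starting from the top. Thus we may assume that $N$ is a minimal normal subgroup of one of these two kinds.

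Suppose that $N$ is a $p'$-group. Then $S$ is certainly $p$-thin. By Lemma~\ref{PL} the preimage of $O_p(S/N)$ is $O_p(S)N$, and the $p$-elements of this group all lie in $O_p(S)$.

Suppose that $N$ is an abelian $p$-group. Then the preimage of $O_p(S/N)$ is $O_p(S)$, and we have only to show that $S$ is $p$-thin. Let $L/N$ be the normal $p$-complement of $S/N$, and let $L_0$ be a Hall $p'$-subgroup of $L$. By the Schur--Zassenhaus theorem and the Frattini argument, $S=N\,\Nm_S(L_0)$. The subgroup $N\cap\Nm_S(L_0)=C_N(L_0)$ is normal in $S$, so it is $1$ or $N$.

If it is $1$, then $L$ has $|N|$ Hall $p'$-subgroups, and their normalizers in $S$ are distinct complements to $N$. Every complement $C$ is one of these, since $C$ normalizes $C\cap L$. So $m_{S,N}=0$ by (M3), a contradiction.

Hence $L_0$ is a normal $p$-complement of $S$. Now $N$ is an irreducible module for the $p$-group $S/L_0$, so it is central of order $p$. Let $P$ be a Sylow $p$-subgroup of $S$; then $P/N$ is cyclic. If $P$ is not cyclic, then $P=N\times C$ for a non-trivial cyclic group $C$. In that case $L_0C$ is a complement to $N$, and the number of complements is $|\Hom(S/N,N)|=p$. Again (M3) gives a contradiction. So $P$ is cyclic.
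\end{proof}

It remains to prove Proposition~\ref{factors}. We follow Gasch\"utz \cite{Gaschutz59} in counting lifts of homomorphisms from free groups. The counting step is a form of the non-abelian Shapiro lemma, and the resulting identity \eqref{shapiro} is closely related to a formula of Jim\'enez-Seral \cite{JS} for the probabilistic zeta function of a monolithic group.

\begin{proof}[Proof of Proposition~\ref{factors}]
We use induction on $|N|$. Suppose that $1<N_0<N$ with $N_0$ normal in $S$. By (M1) the inductive hypothesis applies to $(S/N_0,N/N_0)$ and to $(S,N_0)$. So the non-abelian composition factors of $N/N_0$ are involved in $S/N$. Each non-abelian composition factor of $N_0$ is involved in $S/N_0$, hence in some composition factor of $S/N_0$, and hence in $S/N$.

We may therefore assume that $N=T_1\times\dots\times T_r$ is a minimal normal subgroup, with non-abelian simple factors $T_i$. We suppose that $T=T_1$ is not involved in $S/N$, and shall show that $m_{S,N}=0$.

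Let $S_1=\Nm_S(T)$, let $\alpha:S_1\to\Aut(T)$ be the conjugation action, and let $A=\alpha(S_1)$. We identify $\alpha(N)$ with $T$. The group $A/T$ is solvable, by the Schreier conjecture. It follows that
\begin{equation}\label{almost}
m_{A,T}=0.
\end{equation}
Indeed, if $A=T$ this is (M2). If $A\ne T$, then $O_p(A/T)\ne1$ for some $p$, whereas $O_p(A)=1$, and so Lemma~\ref{PL} applies.

For $d\ge1$ put
\[
c_d(S,N)=\sum_{XN=S}\mu(X,S)\,|X\cap N|^d,
\]
so that $c_1(S,N)=|N|\,m_{S,N}$. Let $d$ be large enough that there is a surjection $\theta:\Gamma\to S/N$ from a free group $\Gamma$ of rank $d$. If $X$ is a supplement to $N$, then $\theta$ has $|X\cap N|^d$ lifts $\rho:\Gamma\to S$ with image inside $X$. By M\"obius inversion, it has $c_d(X,X\cap N)$ lifts with image equal to $X$.

The subgroup $\Gamma_1=\theta^{-1}(S_1/N)$ has index $r$ in $\Gamma$, so it is free of rank $e=1+r(d-1)$. Let $\theta_1:\Gamma_1\to A/T$ be the surjection induced by $\theta$ and $\alpha$. Each lift $\rho$ of $\theta$ gives a lift $\rho_1=\alpha\circ\rho|_{\Gamma_1}$ of $\theta_1$ to $A$. We claim that each of the $|T|^e$ lifts of $\theta_1$ arises from exactly $|T|^{r-1}$ lifts of $\theta$. Since $|N|^d=|T|^{r-1}|T|^e$, it is enough to show that it arises from at most this number.

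Fix one lift $\rho_0$ of $\theta$, and let $\Gamma$ act on $N$ by conjugation through $\rho_0$. Write $\rho(\gamma)=z(\gamma)\rho_0(\gamma)$, where $z(\gamma)\in N$. Then
\[
z(\gamma\delta)=z(\gamma)\cdot{}^{\gamma}z(\delta)\qquad(\gamma,\delta\in\Gamma).
\]
Let $z_i(\gamma)$ be the component of $z(\gamma)$ in $T_i$. If $\gamma$ carries $T_i$ to $T_1$, then
\begin{equation}\label{cocycle}
z_1(\gamma\delta)=z_1(\gamma)\cdot{}^{\gamma}z_i(\delta).
\end{equation}
As $\Gamma$ is transitive on the factors, this shows that $z_1$ determines $z$. The map $\rho_1$ determines $z_1$ on $\Gamma_1$. By the case $i=1$ of \eqref{cocycle}, the whole of $z_1$ is then determined by its values at representatives of the other $r-1$ right cosets of $\Gamma_1$. This proves the claim.

Call a supplement $X$ \emph{full} if $\alpha(X\cap S_1)=A$. The image of $\rho$ is full if and only if $\rho_1$ is surjective. So the claim gives
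\begin{equation}\label{shapiro}
\sum_{X\text{ full}}c_d(X,X\cap N)=|T|^{r-1}\,c_{1+r(d-1)}(A,T)
\end{equation}
for all large $d$. Each side is a finite linear combination of functions $d\mapsto\lambda^d$ with $\lambda>0$. Hence \eqref{shapiro} holds for $d=1$ as well, and by \eqref{almost} we obtain
\begin{equation}\label{full}
\sum_{X\text{ full}}|X\cap N|\,m_{X,X\cap N}=0.
\end{equation}

Let $X$ be full. Then $\alpha(X\cap N)$ is normal in $A$ and contained in $T$. It is not trivial, for otherwise $A$ would be a quotient of $(X\cap S_1)/(X\cap N)$, and $T$ would be involved in $S/N$. So $T$ is a composition factor of $X\cap N$, and it is not involved in $X/(X\cap N)\cong S/N$. If $X\ne S$, then $m_{X,X\cap N}=0$ by induction. Since $S$ is itself full, \eqref{full} now gives $m_{S,N}=0$.
\end{proof}

If $S/N$ is solvable, then the conclusion of the proposition is that $N$ is solvable. In this case every quotient that occurs in the induction is solvable, and so is $A/T$, being a quotient of $S_1/N$. So the Schreier conjecture is then not needed.

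This completes the proof of Theorem~\ref{MT}(i). Lemma~\ref{PL} gave Proposition~\ref{factors}, the two together gave Lemma~\ref{thin}, and Section~\ref{reduction} deduced the equations from that lemma.

\section{Proof that there are no further identities}\label{independence}

Let $\mathcal V$ be the space of complex-valued functions on pairs that are constant on equivalence classes. We have shown that $f_G\in\mathcal V$ for every extension $G$. Theorem~\ref{MT}(ii) says that no non-zero polynomial function on $\mathcal V$ vanishes at all of the $f_G$. We first treat one subgroup at a time.

\begin{proposition}\label{separate}
Let $K$ be a finite group. As $E$ runs over the extensions of $K$, the functions $a\mapsto f_E(a,K)$ span the space of functions on $Z(K)$ that are constant on the classes of $\sim_K$.
\end{proposition}

\begin{proof}
The extension $E=K$ gives the constant function $1$, and the fibre product of two extensions over $K$ gives the product of their functions. So the span is a unital algebra of functions on the finite set of classes, and it is enough to show that it separates them.

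Suppose that $a\not\sim_Kb$. Then for some prime $p$ we have $\gen{a_p}\ne\gen{b_p}$, and one of the two quotients, say $K/\gen a$, has non-cyclic Sylow $p$-subgroups. If $b_p\in\gen{a_p}$, then $K/\gen b$ also has non-cyclic Sylow $p$-subgroups, and $a_p\notin\gen{b_p}$. So we may assume that $b_p\notin\gen{a_p}$.

Let bars denote images in $\bar K=K/\gen a$. If $E$ is an extension of $\bar K$, then the fibre product $E'$ of $E$ and $K$ over $\bar K$ is an extension of $K$, with $f_{E'}(c,K)=f_E(\bar c,\bar K)$ for $c\in Z(K)$. Since $f_E(1,\bar K)\ge1$, it will be enough to find $E$ with $f_E(\bar b,\bar K)=0$. We use the relation modules of Gasch\"utz \cite{Gaschutz54}.

Let $P$ be a Sylow $p$-subgroup of $\bar K$, and let $d\ge2$ be its minimal number of generators. Write $P=F/R$ with $F$ free of rank $d$, and put
\[
D=F/[R,R]R^p,\qquad V=R/[R,R]R^p.
\]
Then $D$ is a finite $p$-group on $d$ generators, so $V\le\Phi(D)$, and no proper subgroup of $D$ maps onto $P$.

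We claim that $Z(D)\le V$. If not, some subgroup $C=F_0/R$ of order $p$ in $P$ acts trivially on $V$, and so $F_0/[R,R]R^p$ is abelian. But $F_0$ is free of rank at least $2$, so the map $F_0\to C$ lifts to a surjection $F_0\to C_p\wr C$. This surjection takes $R$ into the base group, so it kills $[R,R]R^p$. As $C_p\wr C$ is non-abelian, this is a contradiction.

Now write $\bar K=\Gamma/R_1$, with $\Gamma$ free of finite rank, and let $E=\Gamma/[R_1,R_1]R_1^p$. The preimage of $P$ in $\Gamma$ is free, so its map to $P$ lifts to $D$, and this lift takes $R_1$ into $V$. We obtain a homomorphism $\psi:E_P\to D$, compatible with the maps to $P$, where $E_P$ is the preimage of $P$ in $E$.

Suppose that $x\in E$ maps to $\bar b$, and that $C_E(x)$ maps onto $\bar K$. Then $x_p\in E_P$, and the centralizer of $\psi(x_p)$ in $D$ maps onto $P$. So $\psi(x_p)\in Z(D)\le V$, which contradicts $\bar b_p\ne1$. Hence $f_E(\bar b,\bar K)=0$.
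\end{proof}

To combine the information from different subgroups, we widen the problem from extensions to their permutation representations.

\begin{definition}
Let $G$ be an extension of $Q$, and let $\Omega$ be a finite right $G$-set. We define $f_\Omega(a,K)$ to be the number of $K$-invariant $H$-orbits on the set
\[
\{(x,\omega)\in G\times\Omega:\ \pi(x)=a,\ \omega x=\omega\},
\]
where the action is given by $(x,\omega)g=(x^g,\omega g)$.
\end{definition}

The function $f_\Omega$ is additive in $\Omega$. Suppose that $\Omega$ is the set $U\backslash G$ of right cosets of a subgroup $U$, and regard $U$ as an extension of $L=\pi(U)$. The $H$-orbits on $\Omega$ correspond to the cosets $Lg$ in $Q$, and the orbit corresponding to $Lg$ is $K$-invariant if and only if $gKg^{-1}\le L$. The $H$-orbits of elements $(x,\omega)$ that lie over the orbit of the point $U$ correspond to the $(U\cap H)$-classes in $U\cap\pi^{-1}(a)$, compatibly with the action of $C_L(a)$. The other orbits on $\Omega$ are described in the same way after conjugation. Hence
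\begin{equation}\label{induce}
f_{U\backslash G}(a,K)=\sum_{Lg:\ gKg^{-1}\le L}f_U(gag^{-1},gKg^{-1}).
\end{equation}
By Theorem~\ref{MT}(i), it follows that $f_\Omega\in\mathcal V$ for every $\Omega$.

\begin{proposition}\label{span}
There is an extension $G$ of $Q$ such that the functions $f_\Omega$, for finite $G$-sets $\Omega$, span $\mathcal V$.
\end{proposition}

\begin{proof}
For each $L\le Q$, choose finitely many extensions $U$ of $L$ whose functions span the space in Proposition~\ref{separate}. Let $G$ be the direct product of $Q$ with all of these groups $U$, mapped to $Q$ by the first projection. We embed each $U$ in $G$ by using its map to $Q$ in the first coordinate and the identity map in its own coordinate.

Let $(a,L)$ be a pair. Some linear combination of the functions $f_U(\,\cdot\,,L)$ is the indicator function $\chi$ of the $\sim_L$-class of $a$. Consider the same linear combination of the functions $f_{U\backslash G}$. By \eqref{induce}, it vanishes at $(b,K)$ unless $K$ is conjugate to a subgroup of $L$. Its value at $(b,L)$ is
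\[
\sum_{Lg\subseteq\Nm_Q(L)}\chi(gbg^{-1}),
\]
which is non-zero exactly when $(b,L)$ is equivalent to $(a,L)$. So this element of $\mathcal V$ is a non-zero multiple of the indicator function of the class of $(a,L)$, plus a function supported on pairs with smaller subgroups. The result follows by induction on $|L|$.
\end{proof}

We now realize sufficiently many of the functions $f_\Omega$ by extensions. Fix $G$ as in Proposition~\ref{span}. Call $W$ \emph{admissible} if it is a solvable group, of order coprime with $|G|$, on which $G$ acts by automorphisms. Then $W\rtimes G$ is an extension of $Q$ with kernel $WH$, and the set $\Cl(W)$ of conjugacy classes of $W$ is a $G$-set. We use the following consequence of Glauberman's lemma \cite[Corollary~13.10]{Isaacs}: for $S\le G$, intersection with $C_W(S)$ is a bijection from the $S$-invariant classes of $W$ to the classes of $C_W(S)$. Thus $S$ has $k(C_W(S))$ fixed points on $\Cl(W)$, where $k$ denotes the number of conjugacy classes.

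\begin{proposition}\label{coprime}
If $W$ is admissible, then $f_{W\rtimes G}=f_{\Cl(W)}$.
\end{proposition}

\begin{proof}
Let $x\in G$ and $y\in Wx$. Write $y=y_1y_2$, where $y_1$ and $y_2$ are powers of $y$, the order of $y_1$ is coprime with $|W|$, and $y_2\in W$. By the Schur--Zassenhaus theorem, $y_1$ is $W$-conjugate to $x$. So $y$ is $W$-conjugate to $cx$ for some $c\in C_W(x)$. The uniqueness of the decomposition shows that $c$ is unique up to conjugacy in $C_W(x)$. Hence $(cx)^W\mapsto(x,c^W)$ is a $G$-equivariant bijection from the $W$-classes of $W\rtimes G$ to the set of $(x,\omega)\in G\times\Cl(W)$ with $\omega x=\omega$. The result follows on passing to $H$-orbits.
\end{proof}

\begin{proposition}\label{marks}
Let $S$ run over representatives of the conjugacy classes of subgroups of $G$. No non-zero polynomial vanishes at the vector $\bigl(k(C_W(S))\bigr)_S$ for every admissible $W$.
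\end{proposition}

\begin{proof}
The isomorphism classes of admissible groups form a monoid under direct product, and each monomial in the numbers $k(C_W(S))$ is a character of this monoid. Distinct characters are linearly independent. So a polynomial relation would force two distinct monomials to agree, and there would be integers $e_S$, not all zero, such that
\begin{equation}\label{monomial}
\prod_Sk(C_W(S))^{e_S}=1\quad\text{for all admissible }W.
\end{equation}
Choose $S_0$ of greatest order with $e_{S_0}\neq0$, and let $\Omega=S_0\backslash G$.

Fix a prime $\ell$ not dividing $|G|$. Let $q$ be one of the infinitely many primes that do not divide $|G|$ and satisfy $q\equiv1\pmod\ell$. Let $W_0=\mathbb F_q[G]\rtimes C_\ell$, where $C_\ell$ acts faithfully by scalars. Let $G$ act on $W_0$ by right multiplication on $\mathbb F_q[G]$ and trivially on $C_\ell$. If $U$ has index $r$ in $G$, then $C_{W_0}(U)$ is the Frobenius group $\mathbb F_q^{\,r}\rtimes C_\ell$, which has $(q^r+\ell^2-1)/\ell$ conjugacy classes.

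Let $W$ be the group of functions from $\Omega$ to $W_0$, with $G$ acting on both. Then $W$ is admissible, and $C_W(S)\cong\prod_\omega C_{W_0}(S_\omega)$, where $\omega$ runs over representatives of the $S$-orbits on $\Omega$. So \eqref{monomial} becomes
\[
\prod_r\Bigl(\frac{q^r+\ell^2-1}{\ell}\Bigr)^{\nu_r}=1,
\]
where $\nu_r$ is the sum over $S$ of $e_S$ times the number of $S$-orbits with $|G:S_\omega|=r$. This holds for infinitely many $q$, and so it is an identity of rational functions. The polynomials $t^r+\ell^2-1$ are pairwise coprime, since their roots have different absolute values. Hence $\nu_r=0$ for all $r$.

Now take $r=|G:S_0|$. If $e_S\ne0$ and $|G:S_\omega|=r$, then $S=S_\omega=G_\omega$ by the choice of $S_0$, and so $S$ is conjugate to $S_0$. Therefore $\nu_r=e_{S_0}|\Nm_G(S_0):S_0|\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}(ii)]
Let $\mathcal B$ be the complex vector space with the isomorphism classes of transitive $G$-sets as a basis. By Burnside's theorem on marks, the numbers of fixed points of the subgroups $S$ form a system of linear coordinates on $\mathcal B$. By Proposition~\ref{span}, the map $\Omega\mapsto f_\Omega$ extends to a linear surjection $\mathcal B\to\mathcal V$. So a non-zero polynomial function on $\mathcal V$ pulls back to a non-zero polynomial in these coordinates. By Proposition~\ref{marks}, the pull-back is non-zero at $\Cl(W)$ for some admissible $W$. By Proposition~\ref{coprime}, the original polynomial is non-zero at $f_{W\rtimes G}$.
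\end{proof}

\section{Applications: $B$-groups and commuting classes}\label{applications}

A group $S$ is a \emph{$B$-group} if $m_{S,N}=0$ for every non-trivial normal subgroup $N$. For an arbitrary group $S$, let $N$ be maximal among the normal subgroups with $m_{S,N}\neq0$, and put $\beta(S)=S/N$. This is the largest quotient of $S$ that is a $B$-group, and it is well defined up to isomorphism \cite[Theorem~5.4.11]{BoucBook}.

Baumann \cite{Baumann} proved that $S$ is cyclic modulo a normal $p$-subgroup if and only if $\beta(S)$ is. Bouc \cite[Theorem~3.1]{BoucConj} proved that a solvable group $S$ is nilpotent if and only if $\beta(S)$ is nilpotent. Xu and Zhang \cite{XZ} showed that $\beta(S)$ is not solvable when $S$ has exactly one composition factor isomorphic to a given non-abelian simple group, outside certain families of Lie type. Parts (ii) and (iii) of the next theorem are the conjectures of Th\'evenaz and of Bouc, both stated in \cite{BoucConj}.

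\begin{theorem}\label{Bgroups}
Let $S$ be a finite group.
\begin{enumerate}
\item Every non-abelian composition factor of $S$ is involved in $\beta(S)$.
\item $S$ is solvable if and only if $\beta(S)$ is solvable.
\item $S$ is nilpotent if and only if $\beta(S)$ is nilpotent.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\beta(S)=S/N$ with $m_{S,N}\ne0$. A composition factor of $S$ is a composition factor of $S/N$ or of $N$, so (i) follows from Proposition~\ref{factors}. Part (ii) follows from (i), and (iii) follows from (ii) and Bouc's theorem for solvable groups.
\end{proof}

By the remark after the proof of Proposition~\ref{factors}, parts (ii) and (iii) do not depend on the classification of finite simple groups.

Finally we return to cyclic quotients, where the equality for $K=Q$ can be refined to a matching. A conjugacy class of $G$ is \emph{non-split} if it is a single $H$-class, or equivalently, if its centralizing subgroup is $Q$. Britnell and Wildon \cite{BW2} used Hall's Marriage Theorem to prove the following result when one of the two cosets generates $Q$, and conjectured that it holds in general. We use the same theorem, applied to a different graph.

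\begin{theorem}\label{matching}
Suppose that $Q$ is cyclic, and let $a,b\in Q$. There is a bijection between the non-split classes in $a$ and those in $b$, such that any two corresponding classes have representatives that commute.
\end{theorem}

\begin{proof}
Let $t$ generate $Q$, and write $b=at^k$. For $c\in Q$, let $\mathcal E_c$ be the set of $(x,y)\in G\times G$ such that $xy=yx$, $\pi(x)=c$ and $\pi(y)=t$. If $(x,y)\in\mathcal E_c$, then $x^G$ is non-split. Each non-split class $x^G$ in $c$ contains the first entry of exactly $|x^H|\,|C_H(x)|=|H|$ elements of $\mathcal E_c$.

Form a bipartite multigraph on the non-split classes in $a$ and in $b$, with one edge from $x^G$ to $(xy^k)^G$ for each $(x,y)\in\mathcal E_a$. The map $(x,y)\mapsto(xy^k,y)$ is a bijection from $\mathcal E_a$ to $\mathcal E_b$. So every vertex on either side has degree $|H|$, and Hall's Marriage Theorem gives a perfect matching. Since $x$ commutes with $xy^k$, this matching has the required property.
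\end{proof}

\begin{thebibliography}{99}

\bibitem{Baumann} M.~Baumann, The composition factors of the functor of permutation modules, \emph{J. Algebra} 344 (2011) 284--295.

\bibitem{BoucBook} S.~Bouc, \emph{Biset functors for finite groups}, Lecture Notes in Mathematics 1990 (Springer, Berlin, 2010).

\bibitem{BoucConj} S.~Bouc, A conjecture on $B$-groups, \emph{Math. Z.} 274 (2013) 367--372; arXiv:1202.6234.

\bibitem{BW1} J.~R. Britnell and M.~Wildon, On the distribution of conjugacy classes between the cosets of a finite group in a cyclic extension, \emph{Bull. London Math. Soc.} 40 (2008) 897--906; arXiv:0709.0064.

\bibitem{BW2} J.~R. Britnell and M.~Wildon, Commuting elements in conjugacy classes: an application of Hall's Marriage Theorem to group theory, \emph{J. Group Theory} 12 (2009) 795--802; arXiv:0708.3872.

\bibitem{DD} T.~Dokchitser and V.~Dokchitser, Character formula for conjugacy classes in a coset, arXiv:2105.07247.

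\bibitem{Gaschutz54} W.~Gasch\"utz, \"Uber modulare Darstellungen endlicher Gruppen, die von freien Gruppen induziert werden, \emph{Math. Z.} 60 (1954) 274--286.

\bibitem{Gaschutz59} W.~Gasch\"utz, Die Eulersche Funktion endlicher aufl\"osbarer Gruppen, \emph{Illinois J. Math.} 3 (1959) 469--476.

\bibitem{Isaacs} I.~M. Isaacs, \emph{Character theory of finite groups} (Academic Press, New York, 1976).

\bibitem{JS} P.~Jim\'enez-Seral, Coefficients of the probabilistic function of a monolithic group, \emph{Glasgow Math. J.} 50 (2008) 75--81.

\bibitem{Keller} T.~M. Keller, Fixed conjugacy classes of normal subgroups and the $k(GV)$-problem, arXiv:math/0504574.

\bibitem{Symonds} P.~Symonds, The orbit space of the $p$-subgroup complex is contractible, \emph{Comment. Math. Helv.} 73 (1998) 400--405.

\bibitem{Weisner} L.~Weisner, Abstract theory of inversion of finite series, \emph{Trans. Amer. Math. Soc.} 38 (1935) 474--484.

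\bibitem{XZ} X.~Xu and J.~Zhang, Bouc's conjecture on $B$-groups, arXiv:1701.05985.

\end{thebibliography}

\end{document}
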